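\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Fix}{\mathop{\rm Fix}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\st}[2]{\par\medskip\noindent{\sc #1} {\it #2}\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\sc #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\Large\bf Surgeries on invariant links and finite group actions on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the orientation preserving actions of an arbitrary finite group $G$ on closed 3-manifolds up to surgeries on invariant framed links. As an application, we find all finite groups $G\subset SO(4)$ for which every $G$-manifold can be obtained from $S^3$. One link always suffices iff the Sylow subgroups of $G$ and the stabilizers of the points of $S^3$ are cyclic. A sequence of links always suffices iff $G$ contains no $A_4$, no $\Z_m\times\Z_m$ with $m\ge3$, and none of four explicit groups of order 32.
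\end{abstract}

\sect{0. Introduction}

By the theorem of Wallace [Wa] and Lickorish [Li], framed links in $S^3$ present all closed connected oriented 3-manifolds. When a manifold has symmetries, one would like to see them in the link. Przytycki and Sokolov [P-S] showed that this is possible for an action of $\Z_p$, $p$ prime, which is free or has a circle as its fixed point set. Sakuma [Sa] proved it for all orientation preserving actions of finite cyclic groups. Moskovich [Mo-1] raised the problem for dihedral groups of order $2p$, and considered regular dihedral branched coverings of $S^3$ for $p=3,5$. In this paper we treat all finite groups.

By a closed connected {\it $G$-manifold} we mean a closed connected oriented 3-manifold with a smooth, effective, orientation preserving action of a finite group $G$. A {\it surgery} is an integer surgery on a $G$-invariant framed link. We write $M\sim M'$ if $M$ and $M'$ are related by a finite sequence of surgeries and orientation preserving equivariant diffeomorphisms.

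There are two obstructions to $M\sim M'$. Call a finite group {\it soft} if it contains neither $A_4$ nor $\Z_m\times\Z_m$ with $m\ge3$. Let $\Gamma(M)$ be the graph of points fixed by some element of order at least 3. A component of $\Gamma(M)$ is {\it rigid} if its setwise stabilizer is not soft. Let $R(M)$ be an invariant regular neighborhood of the rigid components, and let $X(M)=M-{\rm int}\,R(M)$. A {\it matching} is an orientation preserving equivariant diffeomorphism $\partial R(M)\to\partial R(M')$ which extends to an equivariant diffeomorphism between those components of $R(M)$ and $R(M')$ that are not solid tori. The first obstruction is the absence of a matching.

The second obstruction is homological. Call a group {\it elementary} if it is isomorphic to $\Z_2^k$, $k\ge0$. Let $\cE G$ be the classifying $G$-space for the family of elementary subgroups, and let $\cB G=\cE G/G$. Put
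$$\cS(G)={\rm coker}\Big(\bigoplus_H H_3(\cB H;\Z)\to H_3(\cB G;\Z)\Big),$$
where $H$ runs over the cyclic and dihedral subgroups of $G$. This is a finite group. In Section 1 we assign a class $\sigma(N)\in\cS(G)$ to each closed $G$-manifold $N$ without rigid components, and we show that there are no further obstructions.

\st{Theorem 1.1}{Let $G$ be a finite group and let $M$, $M'$ be closed connected $G$-manifolds. Then $M\sim M'$ if and only if there is a matching $f$ such that $\sigma\big(X(M)\cup_f-X(M')\big)=0$.}

\st{Theorem 1.2}{If $G$ is soft, then $\sigma$ is a bijection from the set of $\sim$-classes of closed connected $G$-manifolds onto $\cS(G)$. If $G$ is not soft, then there are infinitely many classes.}

In Section 2 we determine exactly how far the theorems of [P-S] and [Sa] extend. We begin with presentations by one link.

\st{Theorem 2.1}{Let $G\subset SO(4)$ be a finite group. Every closed connected $G$-manifold is the result of surgery on a single $G$-invariant framed link in $S^3$ if and only if all Sylow subgroups of $G$ and all stabilizers of points of $S^3$ are cyclic.}

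For a group generated by a rotation this is Sakuma's theorem. It also applies to the dihedral group of order $2n$, $n$ odd, acting on $\C^2$ by scalars and complex conjugation. So every action of such a group has a presentation by one link.

If a sequence of links is allowed, the answer is different. Denote by $[l,r]\in SO(4)$ the map $x\mapsto lxr^{-1}$ of the quaternions, and let $\zeta=e^{\pi i/4}$. Consider the following groups of order 32:
$$\begin{array}{ll}
F_1=\langle[i,1],[j,1],[1,i],[1,j]\rangle,\quad& F_2=\langle[i,1],[j,1],[1,\zeta]\rangle,\\[3pt]
F_3=\langle[\zeta,j],[1,\zeta]\rangle,& F_4=\langle[\zeta,j],[j,\zeta]\rangle.
\end{array}$$

\st{Theorem 2.2}{Let $G\subset SO(4)$ be a finite group. Then $M\sim S^3$ for every closed connected $G$-manifold $M$ if and only if $G$ has no subgroup isomorphic to $A_4$, to $\Z_m\times\Z_m$ with $m\ge3$, or to one of $F_1,\dots,F_4$.}

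The method of turning a bordism over a classifying space into surgeries is well known; see Cochran, Gerges and Orr [C-G-O]. Surgery equivalence of knots colored by a finite group was studied in [K-M] and [Mo-2]. There the branch knot survives all surgeries, whereas ours change the singular set. Frenkel [Fr] studied bordism of effective actions on 3-manifolds and parity relations between points with non-cyclic stabilizers, and we use a count of this kind for $F_1$. Surgeries on 3-orbifolds appear in [C-L] and [Le]. The additional constraint here is that each surgery must lift to the $G$-covering.

\sect{1. Finite group actions up to surgeries on invariant links}

We first define $\sigma$. Then we show that bordisms with elementary stabilizers can be replaced by surgeries, and we compare such bordisms with the homology of $\cB G$.

Auxiliary manifolds are compact and oriented, but they may be disconnected, be empty, or have boundary. We always assume that the action preserves orientation and that each stabilizer acts faithfully on the tangent space. All moves take place in the interior, and all identifications are relative to the boundary. A manifold or a bordism is {\it elementary} if all its stabilizers are.

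\sub{1.1 Invariant links and the class $\sigma$.}

Let $T=S^1\times S^1$ act diagonally on $\C^2$. Let $O=S(O(2)\times O(2))$ be the group generated by $T$ and complex conjugation. An orbit of components of an invariant link has a neighborhood $G\times_H(S^1\times D^2)$, where the stabilizer $H$ of a component is embedded in $O$. The product structure can be chosen to give any prescribed framing. Surgery replaces this neighborhood by $G\times_H(D^2\times S^1)$. The new cores form the {\it dual link}.

Put $A=H\cap T$. For each {\it slope}, that is, each circle subgroup $s\subset T$, the action of $H$ on $T$ extends linearly to a solid torus $U_s$ in which $s$ bounds a disk. The group $A\cap s$ fixes the core of $U_s$, and the other elements of $A$ have no fixed points. The elements of $H-A$ are involutions which reverse the core and have fixed points on $T$. Points off the core have stabilizers of order at most 2.

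An equivariant diffeomorphism of boundary tori is equivariantly isotopic to an affine one, since this holds for the quotient, a torus or a sphere with four cone points. So an equivariant filling is determined by its slope. Slopes at distance one differ by a surgery. By the Euclidean algorithm, any {\it refilling}, which replaces $G\times_HU_s$ by $G\times_HU_{s'}$, is a sequence of surgeries.

Let $\mu_n$ be the group of $n$th roots of unity. In suitable coordinates on $T$,
$$A=\mu_n\times\mu_d,\quad d\mid n,$$
and $H$ is either $A$ or generated by $A$ and conjugation. If $d\ge3$, then $H$ is not soft and $|A\cap s|\ge3$ for all $s$. So the core is a rigid component for every filling. If $d\le2$, then $H$ is soft, and $H=H_1\times\mu_d$ with $H_1$ cyclic or dihedral. In this case $U_s$ is elementary for $s=1\times S^1$.

The vertices of $\Gamma(M)$ are the points with stabilizer $A_4$, $S_4$ or $A_5$. Hence every component which is not rigid is a circle, and it can be removed by a refilling.

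Recall that $\cE G$ is a $G$-CW complex with elementary stabilizers in which each elementary subgroup has contractible fixed point set [tD, I.6]. It can be chosen with finite skeleta. An elementary manifold $N$ has an equivariant map to $\cE G$, unique up to homotopy, and a map given on $\partial N$ extends. So a closed elementary $G$-manifold defines a class $[N]\in H_3(\cB G)$, the image of the fundamental class of $N/G$.

For $H\subset G$ we may take $\cB H=\cE G/H$. The transfer [Br-1, III.2] then shows that $H_3(\cB G)$ is finite and is generated by classes coming from Sylow subgroups.

\hd{Definition.} Let $N$ be a closed $G$-manifold without rigid components. Refill $\Gamma(N)$ to get an elementary manifold $N_0$. Then $\sigma(N)$ is the image of $[N_0]$ in $\cS(G)$.

\st{Lemma 1.3}{(1) If $H\subset O$ is soft, then $\cS(H)=0$.\\
(2) The class $\sigma(N)$ is well defined and is not changed by surgeries.\\
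(3) Suppose that $X_1,X_2,X_3$ have no rigid components and have a common boundary disjoint from $\Gamma$. Then
$\sigma(X_1\cup-X_3)=\sigma(X_1\cup-X_2)+\sigma(X_2\cup-X_3)$.}

\noindent{\sc Proof.} A subgroup of $H=H_1\times\mu_d$ is elementary iff its projection to $H_1$ is. So $\cE H_1$ is a model for $\cE H$, and $\cB H_1\to\cB H$ is a homotopy equivalence. This gives (1).

For elementary $X_i$, the formula in (3) already holds in $H_3(\cB G)$: extend one map of the common boundary over all three manifolds and add the fundamental chains. Apply this to two elementary fillings of an orbit of tori and to their exterior. It shows that such a refilling changes $[N_0]$ by a class from $H_3(\cB H)$, with $H\subset O$ soft. By (1), this class vanishes in $\cS(G)$. So $\sigma$ is well defined, and (3) follows.

Finally, if $N$ and $N'$ differ by surgery on one orbit of knots, then $N_0$ and $N_0'$ can be chosen to differ only in the filling of that orbit. \eop

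\sub{1.2 From bordisms to surgeries.}

\noindent{\sc Definition.} Let an elementary subgroup $H\subset G$ be embedded in $SO(3)$. An {\it $H$-sum} is the oriented 0-surgery which replaces $G\times_H(S^0\times D^3)$ by $G\times_H(D^1\times S^2)$, where $H$ acts trivially on $D^1$. It is {\it free} if $H=1$. Let $\approx$ be the equivalence relation generated by surgeries, free sums, and disjoint union with $G\times S^3$.

\medskip
The relation $\approx$ is compatible with disjoint unions and with induction from subgroups.

\st{Lemma 1.4}{If $X$ and $X'$ are connected and $X\approx X'$, then $X\sim X'$.}

\noindent{\sc Proof.} A free sum in a connected manifold is a surgery. Indeed, the set of points with trivial stabilizer is connected, so an equivariant isotopy brings one of the two balls next to the other. The move then becomes 0-framed surgery on an orbit of small unknots.

A {\it completion} of a manifold $Y$ is a connected manifold obtained from $Y$ by adding copies of $G\times S^3$ and performing free sums. Completions exist, and by general position the sums can be performed in any order. If $Y$ is connected, we can first use some of the sums to attach the added spheres to $Y$, one orbit at a time, which does not change $Y$. So a connected $Y$ is $\sim$-equivalent to each of its completions.

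Two completions of an arbitrary $Y$ have a common completion, so they are $\sim$-equivalent. Their class is clearly unchanged by a free sum and by adding $G\times S^3$. It is also unchanged by a surgery, because the balls can be chosen away from the link. \eop

\st{Lemma 1.5}{If $Y'$ is obtained from $Y$ by an $H$-sum, then $Y'\approx Y$.}

\noindent{\sc Proof.} We use induction on $|H|$. If $H\ne1$, choose $e\in S^2$ whose orbit is $\{e,-e\}$, and let $H_0$ be its stabilizer. Perform surgery on the equator $0\times(S^2\cap e^\perp)\subset D^1\times S^2$, framed by the sphere. This amounts to cutting along $0\times S^2$, attaching a 3-dimensional 2-handle along the equator on each side, and gluing the two sides together again.

Each side is a regular neighborhood of $S^2\cup(D^3\cap e^\perp)$ in $D^3$. It is therefore $D^3$ with two balls centered at $\pm e/2$ removed. Hence the result of the surgery is obtained from $Y$ by an $H_0$-sum. \eop

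\st{Lemma 1.6}{If a soft subgroup $H\subset G$ acts on $S^3$ by an embedding in $O$, then $G\times_HS^3\approx\emptyset$.}

\noindent{\sc Proof.} Refill both solid tori of $S^3$ with the slope $1\times S^1$ chosen in Section 1.1. We get $S^1\times S^2$, where $\mu_n$ rotates the first factor, $\mu_d$ rotates the second, and conjugation, if it lies in $H$, reflects both. A generic sphere $x\times S^2$ has stabilizer $\mu_d$. Cut along its orbit and cap off with balls. This is the inverse of a $\mu_d$-sum.

Each resulting component is a 3-sphere whose stabilizer acts linearly with a fixed point. This stabilizer is $\mu_d$ if $H=A$, and $\mu_d\times\Z_2$ otherwise. By Lemma 1.5, we are reduced to the subgroups $\Z_2^2$, $\Z_2$ and $1$ of $SO(3)$.

The group $\Z_2^2$ is conjugate into $O$ with $|A|=2$ and $d=1$, so the same construction reduces it to $\Z_2$. The group $\Z_2$ is conjugate into $T$, so the construction reduces it to $1$. Finally, $G\times S^3\approx\emptyset$ by definition. \eop

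\st{Proposition 1.7}{If there is an elementary bordism from $Y$ to $Y'$ relative to the boundary, then $Y\approx Y'$.}

\noindent{\sc Proof.} By equivariant Morse theory [Ws], the bordism is built from handles $G\times_H(D(V_-)\times D(V_+))$, where $V_\pm$ are representations of a stabilizer $H$. The group $H$ is elementary, hence diagonalizable, so it is a soft subgroup of $O$. Turning handles upside down, we may assume that $\dim V_-\le2$. A handle of index 0 is covered by Lemma 1.6. A handle of index 2 is a surgery.

For a handle of index 1, let $H_0$ be the kernel of the action on $V_-$. If $H_0=H$, the move is an $H$-sum. Otherwise $S(V_-)\times D(V_+)=H\times_{H_0}D(V_+)$, and the move is an $H_0$-sum with a new copy of $G\times_HS(V_-\oplus V_+)$. Lemmas 1.5 and 1.6 cover both cases. \eop

\sub{1.3 From homology to bordisms.}

From now on, ``bordant'' means bordant by an elementary bordism.

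\st{Lemma 1.8}{Let $Y$ be a $G$-CW complex with elementary stabilizers. Every class in $H_3(Y/G)$ is represented by an equivariant map from a closed $G$-manifold $N$ to $Y$. If the class is zero, then $N$ is bordant to a union of manifolds induced from stabilizers of points of $Y$.}

\noindent{\sc Proof.} Let $\Omega_q^G(Y)$ be the bordism group of equivariant maps from $q$-manifolds to $Y$, with our standing assumptions on actions. These groups form an equivariant homology theory. The usual proof [C-F] applies, because it only requires products with intervals, gluing, and cutting along regular levels of invariant real functions. These operations preserve our assumptions.

The skeletal filtration gives a spectral sequence converging to $\Omega^G_*(Y)$. Its term $E^2_{p,q}$ is the $p$th Bredon homology of $Y$ with coefficients $G/K\mapsto\Omega^K_q({\rm pt})$; see [Br-2]. Here $K$ is elementary. We compute these coefficients for $q\le2$.

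In dimensions 0 and 1 our actions are free. The signed number of orbits therefore identifies $\Omega_0^K({\rm pt})$ with $\Z$, compatibly with induction. Circles bound disks, so $\Omega_1^K({\rm pt})=0$.

The quotient of a closed $K$-surface has only cone points of order 2. Cut it along curves into spheres, each with at most three holes and cone points in total. Attach equivariant 2-handles along the lifted curves, whose stabilizers have order at most 2. The new quotient consists of spheres with at most three cone points of order 2. These have positive orbifold Euler characteristic. So the new surface is a union of spheres with linear actions, and these bound balls. Thus $\Omega_2^K({\rm pt})=0$.

We obtain an exact sequence
$$\bigoplus_{y}\Omega_3^{G_y}({\rm pt})\to\Omega_3^G(Y)\to H_3(Y/G)\to0,$$
where $y$ runs over the vertices of $Y$. The second map takes the fundamental class of the quotient. This follows by naturality, since that operation is a transformation of homology theories which agrees with our identification for $q=0$. \eop

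Suppose that $N$ is elementary and $\sigma(N)=0$. Apply the first assertion of Lemma 1.8 to the spaces $\cE H$, for $H$ cyclic or dihedral, and the second to $\cE G$. We obtain:

\medskip\noindent
$(*)$ {\it $N$ is bordant to a union of elementary manifolds induced from elementary, cyclic and dihedral subgroups.}

\st{Lemma 1.9}{Let $G\subset SO(4)$ be such that $S^3$ is elementary. Let $N$ be a closed $G$-manifold each of whose stabilizers fixes a point of $S^3$. Then $N$ is bordant to a union of copies of $\pm S^3$ and of manifolds induced from elementary subgroups.}

\noindent{\sc Proof.} Let $V=\R^4$ and $Y=\bigcup_kS(V^k)$. The stabilizers of $Y$ are elementary. The stabilizers of $N$ have contractible fixed point sets in $Y$, so $N$ maps equivariantly to $Y$. By Lemma 1.8, it is enough to show that $S^3/G$ generates $H_3(Y/G)$. This follows once we know that
$$H_3\big(S(V^{k+1})/G,\,S(V^k)/G\big)=0\quad\mbox{for }k\ge1.$$

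This group is the third Borel--Moore homology group of $(S^3\times V^k)/G$. A fine invariant triangulation of $S^3$ divides this space into strata $e\times V^k/K$, where $e$ is an open simplex and $K\subset SO(3)$ is its stabilizer. The space $V^k/K$ is the product of $\R^k$ and the open cone on $S^{3k-1}/K$. The quotient $S^{3k-1}/K$ is simply connected, since $K$ is generated by elements with fixed points [Ar]. So each stratum has no Borel--Moore homology in degrees $\le k+2$. \eop

\st{Lemma 1.10}{If $G$ is elementary, cyclic or dihedral, then $N\approx\emptyset$ for every closed elementary $G$-manifold $N$.}

\noindent{\sc Proof.} Let $G$ be elementary. We use induction on $|G|$, starting from the Lickorish--Wallace theorem. Choose a subgroup $G_0$ of index 2, and let $z\notin G_0$. The set $\Fix(z)$ is an invariant link. For each of its components, the group $A$ contains $z$ and has order 2 or 4. So there is a slope $s$ with $A\cap s=A\cap G_0$. After refilling with these slopes, $z$ acts freely, and no element of $G-G_0$ which acted freely has acquired a fixed point. Treating all $z$ in turn, we may assume that all stabilizers lie in $G_0$.

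Then $N$ maps equivariantly to $S^\infty$, on which $G/G_0$ acts antipodally. The group $H_3(RP^\infty)$ is generated by $G\times_{\langle z\rangle}S^3$, where $z\notin G_0$ acts as $-1$. By Lemma 1.8, $N$ is bordant to a union of copies of this manifold and a manifold induced from $G_0$. Now apply Proposition 1.7, Lemma 1.6 and the induction hypothesis.

Next let $G$ be cyclic or dihedral, with rotation subgroup $C$ of order at least 3. The only nontrivial element of $C$ which can have fixed points is its involution $z$. Let $H$ be the stabilizer of a component of $\Fix(z)$. Since $z\in A$ and $H-A$ consists of involutions, $C\cap H$ is a cyclic subgroup of $A$. Refill with a slope $s$ meeting it trivially. Then $A\cap s$ embeds in $G/C$. So the new manifold is elementary, and $C$ acts on it freely.

Embed $G$ in $O$ so that $C$ acts by scalars and the reflections are antilinear. Lemma 1.9 applies to this embedding. Proposition 1.7, Lemma 1.6 and the elementary case finish the proof. \eop

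\hd{Proof of Theorem 1.1.} Suppose that $M'$ is obtained from $M$ by surgery on one orbit of knots. If the stabilizer of a knot is not soft, then the knot and its dual are rigid components, and $X(M')=X(M)$. If it is soft, then $R(M')=R(M)$, and $X(M')$ is obtained from $X(M)$ by surgery. In both cases the identity is a matching, and its class is zero by Lemma 1.3. Matchings compose, so Lemma 1.3(3) gives the necessity of the condition.

Conversely, let $f$ be a matching with zero class. After refilling the solid tori of $R(M)$, we may assume that $R(M)=R(M')$ and that $f$ is the identity. After further refillings, $X=X(M)$ and $X'=X(M')$ are elementary. By $(*)$, the manifold $X\cup-X'$ is bordant to a union $Z$ of elementary manifolds induced from elementary, cyclic and dihedral subgroups. Thus $X$ is bordant to $X'\sqcup Z$ relative to the boundary. Proposition 1.7 and Lemma 1.10 give $X\approx X'\sqcup Z\approx X'$. Both $X$ and $X'$ are connected, so $X\sim X'$ by Lemma 1.4. Hence $M\sim M'$. \eop

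\hd{Proof of Theorem 1.2.} If $G$ is soft, there are no rigid components, and Theorem 1.1 says that $\sigma$ is injective. It is surjective by Lemma 1.8, since an elementary manifold is bordant to its completions.

If $G$ is not soft, it contains $H=A_4\subset SO(3)$ or $H=\mu_m\times\mu_m\subset T$ with $m\ge3$. The action of $H$ on $S^3$ has a rigid component. Completions of $k$ copies of $G\times_HS^3$ have different numbers of rigid components for different $k$. So there is no matching between them. \eop

\sect{2. Which linear actions generate all actions}

In this section we prove Theorems 2.1 and 2.2. We denote by $M_0$ a completion of $G\times S^3$. It is a closed connected free $G$-manifold which bounds a free action.

\sub{2.1 Presentations by one link. Proof of Theorem 2.1.}

\noindent{\sc Definition.} An invariant link is {\it generic} if it meets the singular set in finitely many points, all with stabilizers of order 2.

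\st{Lemma 2.3}{Consider a sequence of surgeries in which all links except possibly the first, and all dual links except possibly the last, are generic. Then it can be replaced by a single surgery.}

\noindent{\sc Proof.} The quotient of a generic link consists of circles and arcs in the free part, with the ends of the arcs on singular curves. So two generic links can be separated by an equivariant isotopy: slide the ends apart and then use general position. In this way we make each link disjoint from the dual links of all preceding surgeries. Then all the links lie in the initial manifold. \eop

Let $H_3^c(G)\subset H_3(G;\Z)$ be the subgroup generated by classes coming from cyclic subgroups.

\st{Lemma 2.4}{Let $X$ and $X'$ be connected free $G$-manifolds with the same boundary. Then $X'$ is obtained from $X$ by one surgery iff the class of $(X\cup-X')/G$ lies in $H_3^c(G)$.}

\noindent{\sc Proof.} A finite subgroup of $O$ acting freely on $S^1\times D^2$ is a cyclic subgroup of $T$. So the class of a surgery is a sum of classes of lens spaces, and it lies in $H_3^c(G)$.

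Conversely, let $g\in G$ have order $n$. A knot in $X/G$ with monodromy $g$ has a lift with stabilizer $\langle g\rangle$. For a suitable framing, $g$ acts on its neighborhood as the scalar $e^{2\pi i/n}$. Surgery on its orbit keeps the action free. It changes the class by $S^3/\langle g\rangle$, which generates $H_3(\langle g\rangle)$. Repeating this, we may assume that the class is zero.

Since $\Omega_3(BG)=H_3(G)$ [C-F], there is now a free bordism from $X$ to $X'$ relative to the boundary. Its handles are the moves defining $\approx$. The proof of Lemma 1.4 converts them into surgeries on links with freely permuted components. Lemma 2.3 combines all the surgeries into one. \eop

\hd{Proof of Theorem 2.1.} Suppose that $M_0$ is the result of one surgery on $S^3$. Then the singular set of $S^3$ consists of components of the surgery link. Their setwise stabilizers are cyclic, because they act freely on the dual solid tori. In particular, the stabilizers of points are cyclic.

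A subgroup $\Z_p\times\Z_p$ cannot act freely on $S^3$, and it would preserve the axis of one of its elements. So $G$ has no such subgroup, and its Sylow subgroups are cyclic or generalized quaternion. A subgroup $Q_8\subset SO(4)$ acts freely on $S^3$, and $S^3/Q_8$ generates $H_3(Q_8)=\Z_8$. But $H_3^c(Q_8)$ has exponent at most 4, and the class of $M_0/Q_8$ is zero. This contradicts Lemma 2.4. Thus all Sylow subgroups are cyclic.

Now assume both conditions, and let $M$ be a closed connected $G$-manifold. The transfer gives $H_3(G)=H_3^c(G)$, and all abelian subgroups of $G$ are cyclic. So the group $A$ of any component of an invariant link is cyclic, say of order $n$. It acts on $S^1\times D^2$ with weights $(u,v)$, where $\gcd(u,v,n)=1$. A change of framing replaces $v$ by $v+ku$, which can be made coprime to $n$. Call such a framing {\it good}. After surgery with good framings, $A$ acts freely on the new solid torus, and the dual link is generic.

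Suppose first that all stabilizers in $M$ are cyclic. Then the singular sets of $M$ and $S^3$ are links, and no element of $G$ reverses any of their components. Surgeries on them with good framings give two free $G$-manifolds. Lemmas 2.4 and 2.3 finish this case.

Otherwise some stabilizer in $M$ is a non-abelian dihedral group. Let $t$ be a reflection in it, so that $t$ is not central in $G$. The two projections of $G$ to $SO(3)$ are cyclic or dihedral. Hence $G$ normalizes a maximal torus, which we take to be $\{[u,v]:u,v\in S^1\}$. Its intersection $B$ with $G$ is cyclic and normal, so $t\notin B$. The Weyl group is $\Z_2^2$ and the Sylow 2-subgroup of $G$ is cyclic. It follows that $G=B\rtimes\langle t\rangle$ with $|B|$ odd, and that all involutions are conjugate.

The centralizer of $t$ is $\langle t\rangle\times C$ with $C\subset B$. An element of odd order fixed by a nontrivial element of the Weyl group has the form $[u,1]$ or $[1,v]$. So $C$ acts freely on $S^3$. Since the stabilizers in $S^3$ are cyclic, the axis of $t$ misses $\Gamma(S^3)$.

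Perform surgeries with good framings on the links $\Gamma(S^3)$ and $\Gamma(M)$. In each resulting manifold all stabilizers have order at most 2, and $F=\Fix(t)$ is not empty. The singular set is a disjoint union of translates of $F$, and $F\to F/C$ is a covering.

A $\langle t\rangle$-sum at two points of $F$ cuts $F$ there and reconnects the ends in either of the two possible ways. Using such sums, we make $F/C$ a single circle, with some monodromy $c\in C$. Choose nearby points $x,y\in F$ and an element $g\in C$. Perform the sum at $x$ and $gy$ which keeps $F/C$ connected. The new curve jumps from $x$ to $gy$, runs back to $gx$, jumps to $g^2y$, and continues forward. So its monodromy is $cg^2$. As $|C|$ is odd, we can make it trivial. The singular set then has the neighborhood $G\times_{\langle t\rangle}(S^1\times D^2)$ in both manifolds. By Lemma 2.4, the two exteriors differ by a surgery.

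By the proofs of Lemmas 1.5 and 1.4, each $\langle t\rangle$-sum is a composition of two surgeries. One is performed on an orbit of small unknots, and the other is inverse to the surgery on the equator. These links and their duals are generic. So Lemma 2.3 applies to the whole sequence from $S^3$ to $M$. \eop

\hd{Remark 2.5.} The strongly periodic links of [P-S, Theorem 1.1] also arise in this way. Suppose that $\Z_n$ acts on $M$ freely outside one fixed circle. Identify a neighborhood of this circle with a neighborhood of a rotation axis in $S^3$. A meridional twist of this identification changes the class in Lemma 2.4 by a generator of $H_3(\Z_n)$, so the class can be made zero. The link obtained then misses the axis, and its components are permuted freely.

\sub{2.2 The 2-subgroups of $SO(4)$. Proof of Theorem 2.2.}

Let $P\subset SO(4)$ be a soft 2-group. If $P$ is conjugate into $O$, then $\cS(P)=0$ by Lemma 1.3. Suppose that it is not. Then $-1\in P$, because any other central involution would give an invariant splitting of $\R^4$ into two planes.

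The 2-groups of unit quaternions are cyclic or generalized quaternion. So after conjugation we have $l,r\in S^1\cup jS^1$ for all $[l,r]\in P$. We call this a {\it standard position}. In these coordinates $T=\{[u,v]:u,v\in S^1\}$ and $O=T\cup[j,j]T$. Thus $P$ contains a {\it mixed} element, that is, one of the form $[u,jv]$ or $[ju,v]$ with $u,v\in S^1$. Conjugating by it, we see that $P\cap T$ is invariant under $[u,v]\mapsto[u,v^{-1}]$. It follows that:

\medskip\noindent
$(**)$ {\it $P$ has no element $[u,v]$ with both $u$ and $v$ of order 8.}

\medskip\noindent
Indeed, $[u,v]$, $[u,v^{-1}]$ and $-1$ would generate $\Z_4\times\Z_4$. Every element of order 4 with a fixed point on $S^3$ has the form excluded by $(**)$. Hence $S^3$ is an elementary $P$-manifold.

\st{Lemma 2.6}{For a soft 2-group $P\subset SO(4)$, the class $\sigma(S^3)$ generates $\cS(P)$.}

\noindent{\sc Proof.} We may assume that $P$ is not conjugate into $O$. Let $N$ be a closed elementary $P$-manifold, and let $z=-1\in P$. Consider a component of $\Fix(z)$, with $A=\mu_n\times\mu_d$. If $d=1$, some slope meets $A$ trivially. If $d=2$, the slope $1\times S^1$ and the diagonal meet $A$ in different subgroups of order 2, and one of these misses $z$. So after refilling, $N$ is elementary and $z$ acts freely.

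A stabilizer in $N$ now has order at most 4, and its nontrivial elements have trace zero on $\R^4$. It therefore fixes a point of $S^3$. Lemmas 1.9 and 1.10 show that $\sigma(N)$ is a multiple of $\sigma(S^3)$. \eop

\st{Lemma 2.7}{If $P\subset SO(4)$ is a soft 2-group and $\cS(P)\ne0$, then $P$ has a subgroup isomorphic to one of $F_1,\dots,F_4$.}

\noindent{\sc Proof.} Put $P$ in a standard position, and define $a$ and $b$ by
$$\mu_a=\{u\in S^1:[u,1]\in P\},\qquad\mu_b=\{v\in S^1:[1,v]\in P\}.$$
We claim that $a,b\ge4$ in every standard position.

Suppose that $a=2$. The action extends to the disk bundle $W\to S^2$ of the Hopf fibration with fibers $S^1x$. An element $g$ of order 4 has no fixed points on $S^3$, so its fixed points lie on the zero section. If $g$ reverses the orientation of the fibers, it has none at all, since it would act on an invariant fiber as a reflection. Otherwise it rotates $S^2$, and this rotation is nontrivial because $a=2$.

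So only finitely many points of $W$ have non-elementary stabilizers. These stabilizers preserve the tangent and normal planes of the zero section. Removing balls around these points gives an elementary bordism from $S^3$ to manifolds induced from soft subgroups of $O$. By Lemma 1.3, $\sigma(S^3)=0$, which contradicts Lemma 2.6. The case $b=2$ is symmetric, and the claim is proved.

By $(**)$ and the symmetry between left and right, we may assume that $a=4$. If $[u,v]\in P\cap T$, then $[u^2,1]$ and $[1,v^2]$ lie in $P$. So $u\in\mu_8$ and $v\in\mu_{2b}$. Moreover, $u\in\mu_4$ iff $v\in\mu_b$. Squaring mixed elements shows that $u\in\mu_8$ for $[u,jv]\in P$, and that $v\in\mu_{2b}$ for $[ju,v]\in P$. Below we use conjugation by $T$ to replace coordinates $ju$ and $jv$ by $j$.

{\it Case 1: some $[u,v]\in P\cap T$ has $u$ of order 8.} Then $v$ has order $2b$. So $b\ge8$ by $(**)$, and $[1,\zeta]\in P$. Multiplying a mixed element by a power of $[u,v]$, we may assume that $P$ contains $[\zeta,j]$ or $[j,1]$. Thus $P$ contains $F_3$ or $F_2$.

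{\it Case 2: Case 1 does not hold, and $P$ has no element $[\zeta,jv]$.} Then no left coordinate has order 8, and we may assume that all left coordinates lie in $Q_8$. A conjugation permuting $i,j,k$ cyclically on the left gives another standard position. The claim, applied to these positions, shows that $[l,1]\in P$ for all $l\in Q_8$. If some right coordinate has order 8, then $P\supset F_2$. If not, the same argument applies on the right and gives $P=F_1$.

{\it Case 3: Case 1 does not hold, and $[\zeta,j]\in P$.} If $b\ge8$, then $P\supset F_3$. If $b=4$, exchange left and right. Either Case 2 applies, or we may assume that $P$ also contains $[j,\zeta]$. Then $P\supset F_4$. \eop

\st{Lemma 2.8}{The groups $\cS(F_1),\dots,\cS(F_4)$ are nonzero.}

\noindent{\sc Proof.} In these four groups every element of order 4 has square $-1$. So $S^3$ is elementary for each of them.

{\it The group $F_3$.} Its involutions, together with 1, form the subgroup $K=\langle-1,[i,i]\rangle$, and $F_3/K\cong Q_8$. So $\cB F_3=BQ_8$ and $H_3(\cB F_3)=\Z_8$. Every cyclic or dihedral subgroup has cyclic image in $Q_8$. The classes coming from such subgroups therefore have order at most 4, and they do not generate $\Z_8$.

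{\it The groups $F=F_2$ and $F=F_4$.} The involutions other than $-1$ generate a subgroup $F^+$ of index 2. It is $\langle[i,1],[j,1],[1,i]\rangle$ for $F_2$, and $\langle[i,1],[1,i],[\zeta j,j\zeta]\rangle$ for $F_4$. In both cases all elements outside $F^+$ have order 8. Every elementary subgroup lies in $F^+$, so $\cB F^+\to\cB F$ is a double covering. Let $w\in H^1(\cB F;\Z_2)$ be its class.

A cyclic or dihedral subgroup $H$ either lies in $F^+$ or is isomorphic to $\Z_8$. In the first case $w$ vanishes on $\cB H$. In the second case $\cB H=B\Z_4$, where $w^2=0$. So evaluation of $w^3$ defines a homomorphism $\cS(F)\to\Z_2$.

The manifold $S^3/F^+$ is simply connected, since $F^+$ is generated by elements with fixed points [Ar]. The Gysin sequence of the double covering $S^3/F^+\to S^3/F$ now shows that $w^3$ is nonzero on $S^3/F$.

{\it The group $F_1$.} The subgroup $E=\langle-1,[i,i],[j,j]\rangle\cong\Z_2^3$ is normal and is its own centralizer. Call a subgroup {\it special} if it is a complement to $\langle-1\rangle$ in $E$. For a closed elementary $F_1$-manifold $N$, let $\varepsilon(N)\in\Z_2$ be the number of orbits of points with special stabilizers. In $S^3$ these points are $\pm1,\pm i,\pm j,\pm k$. They form one orbit, so $\varepsilon(S^3)=1$.

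We show that $\varepsilon$ is a bordism invariant. In an elementary bordism, the closure of the set of points with special stabilizers projects to a graph in the orbit space. Apart from isolated points, its interior vertices come from points with stabilizer $E$. At such a point the tangent space is a sum of four lines, whose characters $\chi_k$ are nontrivial and have trivial product. The $k$th line contributes one half-edge if $\chi_k(-1)=-1$, and none otherwise. So all interior vertices have even valence, and the graph has an even number of ends on the boundary.

By $(*)$, it remains to show that $\varepsilon$ vanishes on manifolds induced from elementary, cyclic and dihedral subgroups. A non-abelian dihedral subgroup has center $\langle-1\rangle$, so it contains no special subgroup. Neither does a cyclic subgroup. An elementary subgroup containing a special one lies in $E$.

So let $N$ be a closed $E$-manifold. From the trivalent singular graph of $N/E$, delete the edges with stabilizer $\langle-1\rangle$. The vertices with special stabilizers keep valence 3, and the others get valence 2. Hence the number of the former is even. Therefore $\sigma(S^3)\ne0$. \eop

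\hd{Proof of Theorem 2.2.} Suppose that $G$ contains none of the listed groups. Then $G$ is soft, so its Sylow subgroups of odd order are cyclic. Together with Lemma 2.7, this shows that $\cS$ vanishes for all Sylow subgroups. Hence $\cS(G)=0$, and by Theorem 1.2 there is only one class.

Conversely, suppose that there is only one class. By Theorem 1.2, $G$ is soft. Let $P\subset G$ be a 2-subgroup. The surgeries from $S^3$ to $M_0$ are $P$-equivariant, and $M_0$ bounds a free action. So $\sigma(S^3)=0$ in $\cS(P)$, and $\cS(P)=0$ by Lemma 2.6. By Lemma 2.8, $P$ is not isomorphic to any $F_k$. \eop

No group in the list of Theorem 2.2 is cyclic or dihedral, and each contains some $\Z_p\times\Z_p$. This gives the following result.

\st{Corollary 2.9}{Let $G\subset SO(4)$ be a dihedral group, or a finite group acting freely on $S^3$. Then every closed connected $G$-manifold is obtained from $S^3$ by a sequence of surgeries. If the Sylow 2-subgroup of $G$ is not cyclic, as for the binary icosahedral group, then some $G$-manifolds require more than one surgery.}

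\begin{thebibliography}{C-G-O}

\bibitem[Ar]{Ar} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, {\it Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem[Br-1]{Br1} G. E. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Br-2]{Br2} G. E. Bredon, {\it Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[C-L]{CL} S. Choi, J. Lee, Orbifold Morse handles II. Boundary regions, gluing maps, and surgery cobordisms, arXiv:2611.22293.

\bibitem[C-G-O]{CGO} T. Cochran, A. Gerges, K. Orr, Dehn surgery equivalence relations on three-manifolds, arXiv:math/9809163.

\bibitem[C-F]{CF} P. E. Conner, E. E. Floyd, {\it Differentiable periodic maps}, Springer, 1964.

\bibitem[tD]{tD} T. tom Dieck, {\it Transformation groups}, de Gruyter, 1987.

\bibitem[Fr]{Fr} P. E. Frenkel, Fixed point data of finite groups acting on 3-manifolds, arXiv:math/0301159.

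\bibitem[K-M]{KM} A. Kricker, D. Moskovich, Surgery presentations of coloured knots and of their covering links, arXiv:0805.2307.

\bibitem[Le]{Le} J. Lee, A Kirby calculus for cyclic 3-orbifolds with link singular set, arXiv:2612.16314.

\bibitem[Li]{Li} W. B. R. Lickorish, A representation of orientable combinatorial 3-manifolds, {\it Ann. of Math.} 76 (1962), 531--540.

\bibitem[Mo-1]{Mo1} D. Moskovich, Surgery description of orientation-preserving $D_{2p}$-actions on compact orientable 3-manifolds, arXiv:math/0508141.

\bibitem[Mo-2]{Mo2} D. Moskovich, Surgery presentations for knots coloured by metabelian groups, arXiv:1101.0532.

\bibitem[P-S]{PS} J. H. Przytycki, M. Sokolov, Surgeries on periodic links and homology of periodic 3-manifolds, {\it Math. Proc. Cambridge Philos. Soc.} 131 (2001), 295--307.

\bibitem[Sa]{Sa} M. Sakuma, Surgery description of orientation-preserving periodic maps on compact orientable 3-manifolds, {\it Rend. Istit. Mat. Univ. Trieste} 32, Suppl. 1 (2001), 375--396.

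\bibitem[Wa]{Wa} A. H. Wallace, Modifications and cobounding manifolds, {\it Canad. J. Math.} 12 (1960), 503--528.

\bibitem[Ws]{Ws} A. G. Wasserman, Equivariant differential topology, {\it Topology} 8 (1969), 127--150.

\end{thebibliography}

\end{document}
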